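# Exact energy-spreading exponents of a strongly disordered 1D phononic lattice with rotational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast energy spreads in a micropolar lattice whose shear stiffnesses are uniformly distributed with mean 1 and width $W$. For $W=2$ we prove that the four single-site excitations give the second-moment exponents $5/4$, $3/4$, $1/4$ and $1/2$, which were previously numerical estimates. These values depend on the presence of arbitrarily soft springs. For every $10/9<W<2$ we prove that the exponents are instead $11/7$, $9/7$, $1$ and $5/7$. The micropolar lattice can therefore spread energy faster than the disordered harmonic chain. The quasi-extended modes of the upper branch set the exponent in exactly one of the eight cases.

## I. Introduction

A disordered harmonic chain transports energy because its localization length diverges at zero frequency. With bounded disorder, the second moment of the energy grows as $t^{3/2}$ after a momentum excitation and as $t^{1/2}$ after a displacement excitation [1]. Broad distributions of soft springs change the low-frequency localization law [2].

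Rigorous transport exponents are known for several related models with one channel. Matching bounds exist for random polymers [3] and, recently, for random mosaic operators [4]. Non-matching bounds were obtained for divergence-type chains in Ref. [5].

Less is known with two degrees of freedom (DOFs) per site. Ngapasare, Theocharis, Richoux, Skokos and Achilleos [6] simulated a micropolar lattice with random shear stiffness at $W=2$. They estimated the exponents $1.25$, $0.75$, $0.25$ and $0.5$, identified a family of quasi-extended modes, and concluded that spreading is generally slower than in the harmonic chain. Later numerical work treated related nonlinear lattices [7]. We know of no derivation of these exponents.

Here we prove the four values and show that all of them jump when $W$ is lowered from 2. We rewrite the lattice as a ladder with disorder on one leg. At low frequency we combine the phase formalism of Ref. [8] with a separation of evanescent and propagating channels, in the spirit of Ref. [9]. Near the quasi-extended modes we use Fano resonances, whose localizing effect is known from flat-band lattices and coupled chains [10]. These estimates are joined by the fractional-moment method [11].

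Section II gives the model and its static properties. Section III derives the exponents, and Section IV concludes. The static properties are proved in the Appendices.

## II. Discrete model

We take the lattice of Ref. [6], with $n\in\mathbb Z$ and site energies

$$H_n=\tfrac12\dot u_n^2+\tfrac I2\dot\phi_n^2+\tfrac12K_{n+1}\sigma_{n+1}^2+\tfrac12(\phi_{n+1}-\phi_n)^2,\qquad \sigma_n=u_n-u_{n-1}+a(\phi_n+\phi_{n-1}).$$

Here $a=3/2$, and $I>0$ is arbitrary. The $K_n$ are independent and uniform on $(1-W/2,1+W/2)$, with $0<W\le2$. The compliances $r_n=1/K_n$ have a bounded density. With $x_n=(u_n,\sqrt I\phi_n)$, the motion is $\ddot x=-Sx$, where $S\ge0$ is bounded. The unit vectors at site 0 are $\delta^u$ and $\delta^\phi$.

Disorder averages are written $\langle\cdot\rangle$, and $\|X\|_s=\langle|X|^s\rangle^{1/s}$. Constants $C,c$ and those implicit in $\lesssim$ and $\asymp$ may depend on $W$, $I$ and fixed exponents. The abbreviation "w.h.p." means with probability tending to 1 as the relevant small parameter tends to 0.

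Introduce

$$F_n=K_n\sigma_n,\qquad Z_n=\phi_n+\phi_{n-1}-aF_n,\qquad \lambda=\Omega^2,\qquad \mu=4-I\lambda .$$

The equation $(S-\lambda)x=\rho$ reads

$$\lambda u_n=F_n-F_{n+1}-\rho^u_n,\qquad \mu\phi_n=Z_n+Z_{n+1}+\sqrt I\rho_n^\phi. \tag{1}$$

Substituting in the definitions of $F_n$ and $Z_n$ gives the symmetric ladder

$$\begin{aligned}\frac{2F_n-F_{n+1}-F_{n-1}}{\lambda}+(a^2-r_n)F_n+aZ_n&=\frac{\rho^u_n-\rho^u_{n-1}}\lambda,\\ -\frac{2Z_n+Z_{n+1}+Z_{n-1}}{\mu}+Z_n+aF_n&=\frac{\sqrt I(\rho^\phi_n+\rho^\phi_{n-1})}\mu .\end{aligned}\tag{2}$$

It is singular at $\lambda=0$ and at $\lambda_c=4/I$, the squared frequency of the quasi-extended modes.

For homogeneous solutions put $y_n=(F_n,Z_n,F_{n+1},Z_{n+1})=T_ny_{n-1}$ and $B_n=T_n\cdots T_1$. The independent matrices $T_n$ preserve the form

$$[y,y']=\frac{F_nF'_{n+1}-F_{n+1}F'_n}{\lambda}+\frac{Z_nZ'_{n+1}-Z_{n+1}Z'_n}{\mu}.$$

A plane on which this form vanishes is called Lagrangian. For such a plane $\Lambda$ define

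$$X(B,\Lambda)=\max_{0\ne y\in\Lambda}\frac{|y|}{|By|}.$$

Finally, set

$$d=\min(|\lambda|,|\mu|,|\lambda|^{-1},\tfrac12),\qquad p=\begin{cases}3,&W=2,\\6,&W<2.\end{cases}$$

**Proposition 1 (localization).** *Let $10/9<W\le2$ and $\varepsilon>0$. For all real $\lambda\ne0,\lambda_c$, all $n$ and $\Lambda$, and $s\le c$, we have $\|X(B_n,\Lambda)\|_s\le d^{-C}$. For $\lambda$ in a bounded set and $s\le c/\log(1/d)$,*

$$\|X(B_n,\Lambda)\|_s\le d^{-C}e^{-c\gamma n},\qquad \gamma(\lambda)=\begin{cases}\lambda^{(p+\varepsilon)/4},&\lambda>0\text{ small},\\ |\lambda|^{(1+\varepsilon)/4},&\lambda<0\text{ small},\\ |\mu|^{(1+\varepsilon)/2},&\lambda\text{ near }\lambda_c,\\ 1,&\text{otherwise}.\end{cases}$$

We consider the four excitations of Ref. [6], each of total energy $H=1/2$, and assign to each an index $\nu$.

| Excitation | Nonzero initial datum | $\nu$ |
|---|---|---|
| Transverse momentum | $\dot u_0=1$ | 0 |
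| Rotational momentum | $\dot\phi_0=I^{-1/2}$ | 2 |
| Transverse displacement | $u_0=(K_0+K_1)^{-1/2}$ | 4 |
| Rotational displacement | $\phi_0=[a^2(K_0+K_1)+2]^{-1/2}$ | 6 |

Let $E(J)$ be the energy given to the modes with $\lambda\in J$.

**Proposition 2 (projections).** *For small $q$, $\langle E([0,q^4])\rangle\lesssim q^{1+\nu}$. For small $k$ and $J_k=(\lambda_c-k^2,\lambda_c+k^2)$, we have $\langle E(J_k)\rangle\lesssim k^2$ for transverse excitations and $\langle E(J_k)\rangle\lesssim k^{1-\varepsilon}$, for every $\varepsilon>0$, for rotational ones.*

**Proposition 3 (ballistic modes).** *Fix a small $\varepsilon>0$. Let $q=T^{-1/(1+p)-\varepsilon}$, $R=\lfloor qT\rfloor$, and $\Omega=\omega+i/T$ with $q^2\le\omega\le2q^2$. As $T\to\infty$, w.h.p. and uniformly in $\omega$, the response $x=(S-\Omega^2)^{-1}\delta$ satisfies*

$$\sum_{R\le|n|\le2R}\left(|\Omega u_n|^2+|\phi_{n+1}-\phi_n|^2\right)\gtrsim\begin{cases}Rq^{-2},&\delta=\delta^u,\\R,&\delta=\delta^\phi.\end{cases}$$

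## III. Dynamics of the system

Let $m_2(t)=\sum_nn^2H_n(t)/H$.

**Theorem.** *Let $10/9<W\le2$. For every $\varepsilon>0$ and all large $t$ and $T$,*

$$\langle m_2(t)\rangle\le t^{\beta+\varepsilon},\qquad \frac1T\int_0^T\langle m_2(t)\rangle\,dt\ge T^{\beta-\varepsilon},$$

*with the following values of $\beta$.*

| Excitation | $W=2$ | $10/9<W<2$ |
|---|---|---|
| Transverse momentum | $5/4$ | $11/7$ |
| Rotational momentum | $3/4$ | $9/7$ |
| Transverse displacement | $1/4$ | $1$ |
| Rotational displacement | $1/2$ | $5/7$ |

*The lower bounds of the last column hold for every $0<W<2$.*

Thus $\beta$ is the exact growth exponent of the time average, and also equals $\limsup_{t\to\infty}\log\langle m_2(t)\rangle/\log t$. Every entry except $1/2$ equals

$$\beta_0=2-\frac{3+\nu}{1+p}. \tag{3}$$

### A. Upper bound for all excitations

Since $S$ is bounded and couples only neighbors, the energy at $|n|>Ct$ is exponentially small in $|n|$. We discard these sites.

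Take a smooth partition of unity on the spectrum, dyadic around $0$ and $\lambda_c$, with $O(\log t)$ pieces $f$. Assign to each piece a resolution $\eta_f$ and a range $R_f$:

| Support of $f$ | $\eta_f$ | $R_f$ |
|---|---|---|
| $\lambda\asymp q^4$, with $q\ge t^{-1/2}$ | $q^2/t$ | $\min(q^{-p},qt)$ |
| $\lvert\lambda-\lambda_c\rvert\asymp k^2$, with $k\ge t^{-1/2}$ | $1/t$ | $1/k$ |
| the remainder | $1/t$ | $1$ |

The innermost pieces, with $q$ or $k$ equal to $t^{-1/2}$, cover $|\lambda|\lesssim t^{-2}$ and $|\lambda-\lambda_c|\lesssim t^{-1}$. We show that $f(S)x(t)$ is negligible for $|n|\ge t^{3\varepsilon}R_f$.

Let $G_n(z)$ be an entry of $(S-z)^{-1}$ between sites $n$ and $0$. By reflection symmetry take $n<0$. First clamp the chain at distant ends. By Eq. (1), clamping defines a Lagrangian plane. For real $\lambda$, therefore,

$$|G_n(\lambda)|\le d^{-C}X(T_{-1}\cdots T_{n+1},\Lambda)\,g(\lambda).$$

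Here $\Lambda$ is independent of the displayed matrices, and $g$ is the sum of the moduli of the resolvent entries between sites $|m|\le2$.

Let $P_z$ be the Poisson kernel at a point with $|z|\le C$ and $\operatorname{Im}z\ge t^{-3}$. We use three facts.

- Subharmonicity gives $\log|G_n(z)|\le\int P_z\log|G_n|$.
- Direct integration gives $\int P_z\log(1/d)\lesssim\log t$.
- A Herglotz function $m$ satisfies $\int P_z|m|^{1/2}\le\sqrt2\,|m(z)|^{1/2}$. Polarization and Jensen's inequality then give $\int P_z\log g\lesssim\log t$.

Take $s=c/\log t$. Hölder's inequality and Proposition 1 yield

$$\|G_n(z)\|_s\le t^C\exp\Big(-c|n|\int_{d\ge t^{-3},\ |\lambda|\le C}P_z(\lambda)\gamma(\lambda)\,d\lambda\Big). \tag{4}$$

By Fatou's lemma this also holds on the infinite chain.

Suppose $\operatorname{Re}z\in\operatorname{supp}f$ and $t^{-\varepsilon}\eta_f\le\operatorname{Im}z\le\eta_f$. Then the integral in Eq. (4) is $\gtrsim t^{-2\varepsilon}/R_f$, as we check for each type of piece.

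- For a low-frequency piece, the interval $[-2q^4,-q^4]$ has Poisson mass $\gtrsim t^{-\varepsilon}/(q^2t)$, and there $\gamma\gtrsim q^{1+\varepsilon}$. Except for the innermost piece, an interval $\lambda\asymp q^4$ has mass $\gtrsim1$, and there $\gamma\gtrsim q^{p+\varepsilon}$.
- Near $\lambda_c$, a set $|\lambda-\lambda_c|\asymp k^2$ has mass $\gtrsim t^{-\varepsilon}$, and there $\gamma\gtrsim k^{1+\varepsilon}$.
- For the remainder the integral is $\gtrsim1$.

We also have $|G_n(z)|\le t^3$. So for $|n|\ge t^{3\varepsilon}R_f$, every fixed moment of $G_n(z)$ decays faster than any power of $t$.

The positions and velocities of the piece $f$ are given by functions $h(S)$, where $h/f$ is $\cos t\sqrt\lambda$ or $\pm\lambda^{\pm1/2}\sin t\sqrt\lambda$. These satisfy $|h^{(m)}|\le C_mt\,\eta_f^{-m}$. The Helffer–Sjöstrand formula [12] writes $h(S)$ as an integral of $(S-z)^{-1}$ over $\operatorname{supp}f+i[-\eta_f,\eta_f]$. For any chosen $m$, its weight is at most $C_mt\,\eta_f^{-1}(|\operatorname{Im}z|/\eta_f)^m$.

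The strip $|\operatorname{Im}z|<t^{-\varepsilon}\eta_f$ thus contributes an arbitrarily small power of $t$, and Eq. (4) controls the rest. The random initial amplitude has a finite third moment, so Hölder's inequality takes care of it.

Each piece conserves its energy. Hence

$$\langle m_2(t)\rangle\lesssim1+t^{7\varepsilon}\sum_fR_f^2\,\langle E(\operatorname{supp}f)\rangle .$$

By Proposition 2, a low-frequency term is at most

$$Cq^{1+\nu}\min(q^{-p},qt)^2\lesssim t^{\max(\beta_0,0)}.$$

A term near $\lambda_c$ is $O(1)$ for transverse excitations and $O(t^{1/2+\varepsilon})$ for rotational ones. Since $\varepsilon$ is arbitrary, all the upper bounds follow.

### B. Momentum excitation

For the lower bounds we use Parseval's identity, as in Ref. [13]. The transform $\int_0^\infty e^{i\Omega t}x(t)\,dt$ equals $(S-\Omega^2)^{-1}\delta$. Keep only $q^2\le\omega\le2q^2$ and $R\le|n|\le2R$. Proposition 3 gives

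$$\frac1T\int_0^\infty e^{-2t/T}\langle m_2\rangle\,dt\gtrsim\frac1T\,q^2R^2\,Rq^{\nu-2}\asymp T^2q^{3+\nu}=T^{\beta_0-(3+\nu)\varepsilon}. \tag{5}$$

Since $\langle m_2\rangle\lesssim(1+t)^2$, times beyond $T\log^2T$ are negligible. This converts Eq. (5) into the stated bound on the time average.

### C. Displacement excitation

The transform is now $-i\Omega(S-\Omega^2)^{-1}x(0)$, and the initial amplitude is bounded below. Away from site 0, the transformed energy gains the factor $|\Omega|^2\asymp q^4$. Thus Eq. (5) holds with $\nu=4$ and $\nu=6$. Only one entry of the table remains.

### D. The special case of rotational displacement at $W=2$

Here $\beta_0=-1/4$, and the quasi-extended modes dominate. The equation $I\ddot\phi_n=Z_n+Z_{n+1}-4\phi_n$ implies

$$\sum_n(-1)^n\phi_n(t)=\phi_0(0)\cos\Omega_ct,\qquad\Omega_c=\sqrt{\lambda_c}.$$

Choose a smooth $\theta\ge0$ of integral 1, supported in $(0,1)$, and put

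$$v=\frac1T\int\theta(t/T)\sin(\Omega_ct)\,\dot x(t)\,dt .$$

The identity above gives $\sum_n|v_n|\gtrsim1$. Moreover $v=h(S)x(0)$ with $|h(\lambda)|\lesssim(1+T|\sqrt\lambda-\Omega_c|)^{-2}$, so Proposition 2 gives $\langle\sum_n|v_n|^2\rangle\lesssim T^{-1/2+\varepsilon}$. By Cauchy–Schwarz, for any $R\ge1$,

$$1\lesssim R\Big\langle\sum_n|v_n|^2\Big\rangle+\frac1R\Big\langle\sum_nn^2|v_n|^2\Big\rangle\lesssim RT^{-1/2+\varepsilon}+\frac1{RT}\int_0^T\langle m_2\rangle\,dt .$$

Taking $R=T^{1/2-2\varepsilon}$ completes the proof of the Theorem. ∎

## IV. Conclusions

The four exponents measured in Ref. [6] are exact. Three of them come from flexural waves scattered by rare, nearly broken springs. The fourth comes from the quasi-extended modes.

Any positive lower cutoff on the stiffness, that is, any $W<2$, raises all four exponents. A transverse momentum excitation then exceeds the harmonic-chain value $3/2$, and both displacement excitations exceed $1/2$.

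The condition $W>10/9$ guarantees resonances at $\lambda_c$. For $W\le10/9$ we have proved only the lower bounds. Prefactors, logarithmic corrections and lower bounds without time averaging also remain open.

## Appendix A: A criterion for localization

Call a Euclidean norm *admissible* if $[\cdot,\cdot]$ is the standard symplectic form in some orthonormal basis. For such a norm, a symplectic matrix $B$ has second singular value $s_2(B)\ge1$. Its singular value decomposition provides a Lagrangian plane $\Lambda'$ with

$$|By|\ge s_2(B)\operatorname{dist}(y,\Lambda'). \tag{A1}$$

Our default norm is $|y|^2=(F_n^2+F_{n+1}^2)/|\lambda|+(Z_n^2+Z_{n+1}^2)/|\mu|$. All norms used below agree up to factors $d^{-C}$. We also have

$$X(B'B,\Lambda)\le X(B',B\Lambda)X(B,\Lambda),\qquad s_2(B)\ge1/X(B,\Lambda).$$

**Lemma 1.** *Let $\mathcal N$ be a set of four sites in $[1,\ell]$. Fix the other compliances, and let $r_j$, $j\in\mathcal N$, be independent with densities at most $1/\kappa_j$. Let $\Gamma$ be the least constant such that*

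$$|y_0|+|y_\ell|\le\Gamma\max_{j\in\mathcal N}\big(\kappa_j^{1/2}|F_j|+\kappa_j^{-1/2}|f_j|\big)$$

*for all solutions of Eq. (2) on $[1,\ell]$ with right side $(f,0)$ supported in $\mathcal N$. For Lagrangian planes $\Lambda,\Lambda'$ put $\Xi=\max_{0\ne y\in\Lambda}|y|/\operatorname{dist}(B_\ell y,\Lambda')$. Then, in any admissible norm,*

$$\mathbb P(\Gamma<\infty,\ \Xi>x\Gamma^2)\le C/x .$$

*Proof.* By Fatou's lemma it suffices to treat a dense set of planes. For generic planes, the boundary conditions $y_0\in\Lambda$ and $y_\ell\in\Lambda'$ turn Eq. (2) into a real symmetric matrix.

If $\Gamma<\infty$, no null vector has $F=0$ on $\mathcal N$. Adding $i$ to the four compliances then makes the matrix invertible, so it is invertible for almost all real values. Let $G_{ij}$ be the $FF$ entries of its inverse. Spectral averaging [11] states that $\max_{i,j\in\mathcal N}\sqrt{\kappa_i\kappa_j}\,|G_{ij}|$ exceeds $x$ with probability at most $C/x$.

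Outside this event, the solution $y^j$ with a unit source at $j$ satisfies $\kappa_j^{1/2}|y^j_\ell|\le\Gamma(x+1)$. For a homogeneous solution with $y_0\in\Lambda$, Green's identity gives

$$|F_j|=|[y_\ell,y_\ell^j]|\le|y_\ell^j|\operatorname{dist}(y_\ell,\Lambda').$$

Hence $|y_0|\le\Gamma^2(x+1)\operatorname{dist}(y_\ell,\Lambda')$. ∎

**The uniform bound.** Take $\ell=4$. The first line of Eq. (2) determines $Z_2,Z_3$ from $F_1,\dots,F_4$ and $f$, and the recursion determines the rest. Thus $\Gamma\le d^{-C}(1+\sum r_j)^C$, and $\|\Xi\|_s\le d^{-C_0}$ for $s\le c$. Condition on $B=T_{L+4}\cdots T_5$ and use Eq. (A1):

$$\langle X(B_{L+4},\Lambda)^s\rangle\le d^{-C_0s}\langle s_2(B_L)^{-s}\rangle. \tag{A2}$$

This proves the first claim of Proposition 1. For $n<4$ use $X\le\|B_n\|$.

**Near $0$ and $\lambda_c$.** It suffices to find $L\lesssim1/\gamma$ such that

$$s_2(B_L)\ge d^{-D}\quad\text{w.h.p., for every fixed }D. \tag{A3}$$

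Indeed, take $s=1/\log(1/d)$ and $D=C_0+2$. The right side of Eq. (A2) is then at most $e^{-2}+o(1)\le e^{-1}$. Iterating over independent blocks gives the decay, and smaller $s$ follow by Jensen's inequality. Appendices B and C prove Eq. (A3).

**Other frequencies.** We use the following classical theorem [14]. Suppose that i.i.d. matrices with $\langle\log\|T\|\rangle<\infty$ generate a Zariski-dense subgroup of $\mathrm{Sp}(4,\mathbb R)$. Then their Lyapunov exponents satisfy $\gamma_1>\gamma_2>0$, and the mean logarithmic growth rate of area on a Lagrangian plane tends to $\gamma_1+\gamma_2$, uniformly in the plane.

To check the hypothesis, fix $T=T(r)$ and define $e_j$ by $[e_j,y_0]=F_{j+1}$ along the constant-$r$ recursion. The matrices $T(r)^{-1}T(r')$ generate all transvections $y\mapsto y+c[e_0,y]e_0$. Conjugating by powers of $T$ gives those along each $e_j$.

The vectors $e_0,\dots,e_3$ form a basis, because four consecutive values of $F$ determine a solution. Also $[e_j,e_{j+1}]\ne0$, because $F_1=Z_1=0$ forces $F_2=-F_0$. Identify $\mathfrak{sp}_4$ with quadratic forms. The bracket of $e_j^2$ and $e_{j+1}^2$ yields $e_je_{j+1}$, and bracketing $e_ie_j$ with $e_{j+1}^2$ then yields $e_ie_{j+1}$. So the group is all of $\mathrm{Sp}(4,\mathbb R)$.

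Since $X$ is at most $\|B\|$ divided by the area growth, $\sup_\Lambda\langle\log X(B_L,\Lambda)\rangle\le-2$ for some $L$. By dominated convergence the bound $-1$ holds for nearby $\lambda$. As $\langle\|T\|^{1/2}\rangle<\infty$, we get $\langle X^s\rangle\le e^{-s/2}$ for small $s$. Iteration and compactness finish this case.

**The single chain.** Let $\Delta$ be the discrete Laplacian and $\mathcal A=(4+\Delta)/\lambda+a^2-r_n$. The same argument in $\mathrm{SL}(2,\mathbb R)$ gives the standard bound

$$\langle|\mathcal A^{-1}(n,m)|^s\rangle\le C_se^{-c_s|n-m|},\qquad0<s<1, \tag{A4}$$

on any interval, uniformly for $\lambda$ in a neighborhood of $\lambda_c$. For small $s$, combine the decay of $X$ with spectral averaging at the source. Interpolation with the spectral-averaging bound covers all $s<1$.

## Appendix B: Low-frequency modes

### 1. Separation of the channels

Let $|\Omega|\asymp q^2$ be small. Put $\bar r=\langle r\rangle$ for $W<2$ and $\bar r=0$ for $W=2$. In the variables $\psi=(F,\Omega Z/2)$, the homogeneous Eq. (2) becomes

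$$-\Delta\psi_n=\mathsf A\psi_n+\lambda(r_n-\bar r)F_n\binom10,\qquad \mathsf A=-3\Omega\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\Omega^2).$$

Write the eigenvalues of $\mathsf A$ as $2-2\cos Q$ and $2-2\cosh Q'$. Then $Q^2$ and $Q'^2$ are analytic in $\Omega$, and both equal $3\Omega+O(\Omega^2)$. The spectral projections have $(1,1)$ entries $c_\pm=\frac12+O(\Omega)$. They split $F$ as $F^++F^-$.

Define amplitudes $\mathbf v_n=(z,\tilde z,\tilde\alpha,\alpha)$ by

$$F^+_{n-j}=e^{-ijQ}z+e^{ijQ}\tilde z,\qquad F^-_{n-j}=e^{jQ'}\tilde\alpha+e^{-jQ'}\alpha,\qquad j=0,1 .$$

Write $F(\cdot)$ for the sum of the components of a vector. Variation of constants gives

$$\mathbf v_{n+1}=\mathsf D\big(\mathbf v_n+\xi_nF(\mathbf v_n)(\mathbf e,-1)\big), \tag{B1}$$

where

$$\mathsf D=\operatorname{diag}(\mathsf D_0,e^{Q'}),\quad \mathsf D_0=\operatorname{diag}(e^{iQ},e^{-iQ},e^{-Q'}),\quad\mathbf e=(ih,-ih,1),$$

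$$h=\frac{c_+\sinh Q'}{c_-\sin Q}=1+o(1),\qquad\xi_n=\frac{c_-\lambda(r_n-\bar r)}{2\sinh Q'},\qquad|\xi_n|\asymp q^3|r_n-\bar r| .$$

The conserved form is

$$\frac{2\sinh Q'}{c_-\lambda}\Big(\frac{z\tilde z'-\tilde zz'}{ih}+\tilde\alpha\alpha'-\alpha\tilde\alpha'\Big). \tag{B2}$$

Let $(\zeta_n,1)$, with $\zeta_n\in\mathbb C^3$, be the direction of the solution that starts from $\zeta=0$. Write any solution as $\mathbf v_n=(w_n,0)+\alpha_n(\zeta_n,1)$. With $f_n=1+F(\zeta_n)$ and $\tau_n=\xi_n/(1-\xi_nf_n)$, Eq. (B1) becomes

$$\begin{aligned}\zeta_{n+1}&=e^{-Q'}\mathsf D_0\big[\zeta_n+\tau_nf_n(\mathbf e+\zeta_n)\big],\\ w_{n+1}&=\mathsf D_0\big[w_n+\tau_nF(w_n)(\mathbf e+\zeta_n)\big],\\ \alpha_n&=\tau_nF(w_n)+e^{-Q'}(1+\tau_nf_n)\alpha_{n+1}.\end{aligned}\tag{B3}$$

Both $\zeta_n$ and $w_n$ depend only on earlier sites. For $W<2$ and $\Omega$ close to the positive axis, the first line contracts at rate $\asymp q$ and is forced at order $q^3$. Hence $|\zeta_n|\lesssim q^2$.

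### 2. Proof of Eq. (A3) near zero

Let $|\lambda|=q^4$ and take $\varepsilon$ small.

For $\lambda<0$ the two channels are complex conjugates. Two entries of $\mathsf D$ therefore have modulus $\|\mathsf D\|\ge e^{cq}$. For $L=\lceil q^{-1-\varepsilon}\rceil$ we have $\sum_{n\le L}|\xi_n|=o(1)$ w.h.p. In these coordinates $B_L=\mathsf D^L+o(\|\mathsf D\|^L)$, which gives Eq. (A3).

For $\lambda>0$ take $L=\lceil q^{-p-\varepsilon}\rceil$, $\zeta_1=0$ and $w_1=(1,1,0)$. The first two components of $w_n$ are $z_n=|z_n|e^{i\theta_n}$ and $\bar z_n$. The form (B2) vanishes between $(w_n,0)$ and $(\zeta_n,1)$, so the third component is $O(|\zeta_n||z_n|)$. Therefore

$$z_{n+1}=e^{iQ}z_n(1+\tau_n\kappa_n),\qquad\kappa_n=ih(1+e^{-2i\theta_n})+O(|\zeta_n|+|\zeta_n|^2), \tag{B4}$$

where $\kappa_n$ depends only on earlier sites. Summation by parts gives, for $1\le j\le1/Q$,

$$\Big|\sum_{n\le L}e^{-2ij\theta_n}\Big|\lesssim q^{-1}\Big(1+\sum_{n\le L}|\tau_n\kappa_n|\Big). \tag{B5}$$

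We claim that $\log|z_{L+1}|\gtrsim q^{-\varepsilon}$ w.h.p.

*Case $W<2$.* The increment of $\log|z_n|$ is

$$\xi_n\operatorname{Re}\kappa_n+\xi_n^2\operatorname{Re}(\kappa_n-\kappa_n^2/2)+O(q^8).$$

Up to $O(q^2)$, the coefficient of $\xi_n^2$ is $h^2/2$ plus harmonics in $2\theta_n$ and $4\theta_n$. By Eq. (B5) these harmonics sum to $o(L)$. The conditional means thus add up to $(\frac12+o(1))L\langle\xi^2\rangle\asymp q^{-\varepsilon}$. The remaining martingale has variance $O(q^{-\varepsilon})$, which proves the claim.

*Case $W=2$.* Now $\xi_n>0$ has density $\asymp q^3/x^2$ on a half-line $x\gtrsim q^3$. Put $M=q^{-2\varepsilon}$ and $U_n=\sum_{m<n}\xi_me^{-(n-m)Q'/2}$. A union bound gives, w.h.p.,

$$\xi_n\le M,\qquad|1-\xi_n|\ge1/M\qquad(n\le L). \tag{B6}$$

The truncated mean of $\xi_n$ is $O(q^3|\log q|)$. Markov's inequality then gives, w.h.p.,

$$\sum_{n\le L}\xi_n\le M,\qquad\sum_{n\le L}\xi_nU_n\le q^{3/2},\qquad\sum_{n\le q^{-2}}\xi_n\le q^{1/2}. \tag{B7}$$

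On these events $|\zeta_n|\le CMU_n$, by induction. Indeed, this bound implies $\xi_n|\zeta_n|\le CMq^{3/2}$, hence $|\tau_n|\le2M\xi_n$. Since $M^2q^{3/2}=o(q)$,

$$|\zeta_{n+1}|\le e^{-Q'}\big[|\zeta_n|+CM\xi_n(1+|\zeta_n|^2)\big]\le e^{-Q'/2}\big(|\zeta_n|+CM\xi_n\big).$$

Let $\tau_n^0=\xi_n/(1-\xi_n)$ and $\varrho_n=ih\tau_n^0/(1+ih\tau_n^0)$. Up to errors whose sum is $O(M^4q^{3/2})$, the factor $1+\tau_n\kappa_n$ equals $(1+ih\tau_n^0)(1+\varrho_ne^{-2i\theta_n})$. This product has modulus $\gtrsim1/M$. Consequently

$$\log|z_{L+1}|=\tfrac12\sum_n\log\big(1+(h\tau_n^0)^2\big)+\sum_n\log|1+\varrho_ne^{-2i\theta_n}|+o(1).$$

The first sum is $\gtrsim\#\{n:\xi_n>1\}\gtrsim q^{-\varepsilon}$ w.h.p.

In the second sum set $\varrho_n=0$ at any site where Eq. (B6) fails. Then

$$|\varrho_n|\le1-c/M^2,\qquad\langle|\varrho|\rangle\lesssim q^3|\log q|,\qquad\langle|\varrho|^2\rangle\lesssim q^3 .$$

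Its martingale part has variance $O(q^{-\varepsilon}\log^2q)$. Its conditional means add up to

$$\operatorname{Re}\sum_{j\ge1}\frac{(-1)^{j+1}}j\langle\varrho^j\rangle\sum_ne^{-2ij\theta_n}.$$

The terms $j>M^3$ are negligible. By Eq. (B5), the others total $O(q^2M^2\log^2q)=o(1)$. This proves the claim.

*Conclusion.* In both cases, uniformly for $n\le L+1$,

$$\sum_{m<n}|\tau_m|(1+|\zeta_m|)^2\le1+o(nq).$$

For $W=2$ this uses the last bound in Eq. (B7) when $n\le q^{-2}$, and the first otherwise. Hence $|w_n|$ and $\prod_{m<n}|1+\tau_mf_m|$ are at most $Ce^{o(nq)}$.

By Eq. (B3), the solution with this $w$ and $\alpha_{L+1}=0$ has $|\mathbf v_1|\lesssim1/q$. The solution with $w=0$ and $\alpha_{L+1}=1$ has $|\mathbf v_1|\lesssim e^{-Q'L/2}$. Their final vectors are $(w_{L+1},0)$ and $(\zeta_{L+1},1)$, with $|\zeta_{L+1}|\lesssim1/q$. Every combination of the two is therefore amplified by at least $q^C\exp(cq^{-\varepsilon})$. This proves Eq. (A3).

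### 3. Proof of Proposition 3

Here $|\operatorname{Im}Q|\lesssim1/R\ll q$, $\operatorname{Re}Q'\asymp q$ and $Rq^p\to0$. In particular $\|\mathsf D_0^n\|\lesssim1$ for $0\le n\le5R$.

Solve Eq. (B3) on $[-2R,2R]$. At the left end take $\zeta=0$ and $w_n=e^{iQ(n-1)}(1,0,0)$. At the right end take $\alpha=0$. Call this solution $\mathbf v^*$. We compare it with the free wave $e^{iQ(n-1)}(1,0,0,0)$.

- For $W=2$, $\sum|\xi_n|=o(1)$ w.h.p., so the difference is uniformly $o(1)$.
- For $W<2$, $\tau_n=\xi_n+O(q^6)$. By orthogonality of martingale increments, the root-mean-square change in $w_n$ is at most $C(R^{1/2}q^3+Rq^6)\max_m\|w_m\|_2$, hence $o(1)$. The last line of Eq. (B3) gives $\|\alpha_n\|_2\lesssim q^2$.

In both cases, w.h.p., $\mathbf v_1^*=(1,0,0,0)+o(1)$ and $\sum_n|\mathbf v_n^*|^2\lesssim R$.

Let $\mathbf v$ describe the response $x$. The form between $\mathbf v^*$ and $\mathbf v$ is constant on each side of the source. By Eq. (2), its jump has modulus

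$$\frac{|F_0^*-F_1^*|}{|\lambda|}\asymp q^{-3}\quad\text{for }\delta^u,\qquad \frac{\sqrt I\,|Z_0^*+Z_1^*|}{|\mu|}\asymp q^{-2}\quad\text{for }\delta^\phi .$$

By Eq. (B2), on one side $|\mathbf v_n^*||\mathbf v_n|\gtrsim q^j$, with $j=0$ or $j=1$ respectively. Cauchy–Schwarz gives $\sum|\mathbf v_n|^2\gtrsim q^{2j}R$ over the middle half of $R\le|n|\le2R$ on that side.

On a window of $\lceil1/q\rceil$ sites starting at $m$, Eq. (B1) gives $\mathbf v_n=\mathsf D^{n-m}\mathbf v_m+o(|\mathbf v_m|)$. The two exponentials of each channel are uniformly independent on such a window. Hence there

$$\sum|\psi_{n+1}-\psi_n|^2\gtrsim q^2\sum|\mathbf v_n|^2 .$$

Finally, Eq. (1) and the definition of $Z$ give

$$|\psi_{n+1}-\psi_n|\lesssim q^2\big(|\Omega u_n|+|\phi_{n+1}-\phi_n|+|\phi_n-\phi_{n-1}|\big).$$

The required sum is therefore $\gtrsim q^{2j-2}R$. ∎

## Appendix C: Quasi-extended modes

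We prove Eq. (A3) near $\lambda_c$. Rare, sharply resonant cells act as barriers. More frequent, weakly resonant cells prevent successive barriers from cancelling.

Put $k=|\mu|^{1/2}$ and $g=a\sqrt k$, and fix a small $\delta>0$. Multiply both fields by $(-1)^n$ and write $Z=\sqrt k\,Y$. With a source $f$ in its first line, Eq. (2) becomes

$$\mathcal AF+gY=f,\qquad Y_{n+1}-Y_n=kP_n,\qquad P_n-P_{n-1}=-\operatorname{sgn}(\mu)(kY_n+gF_n). \tag{C1}$$

We use the admissible norm $|y_n|^2=(F_n^2+F_{n+1}^2)/\lambda+Y_n^2+P_n^2$.

### 1. Resonant cells

Divide the chain into cells $[j-b,j+b]$, with $b=\lceil\log^2k\rceil$. Restrict $\mathcal A$ to a cell. Define its profile $\chi$ and detuning $\eta$ by $\chi_j=1$ and $\mathcal A\chi=\eta\mathbf 1_j$. Green's identity gives

$$\eta F_j=\sum_n\chi_n(f_n-gY_n)-\frac{\chi_{j-b}F_{j-b-1}+\chi_{j+b}F_{j+b+1}}\lambda. \tag{C2}$$

We have $\eta=r_*-r_j$, where $r_*$ and $\chi$ do not depend on $r_j$.

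The condition $W>10/9$ says exactly that $a^2$ lies in the interior of the support of $r$. Fix $c_1$ such that $[a^2-2c_1,a^2+2c_1]$ lies in the support. Call a cell *regular* if:

1. $|\chi_{j\pm b}|\le k^{10}$.
2. On each half-cell, the moduli of the entries of $\mathcal A^{-1}$ sum to at most $b^2$. In particular $\sum|\chi_n|\lesssim b^2$.
3. $|r_*-a^2|\le c_1$.
4. $|\sum\chi_n|\ge c_2$.

For small $c_2$, a cell is regular with probability at least $c>0$. Conditions 1 and 2 hold w.h.p. by Eq. (A4).

For condition 3, put $m_n=-\chi_n/\chi_{n-1}$ on the right half, and symmetrically on the left. Then

$$1/m_n=2+\lambda(a^2-r_n)-m_{n+1},\qquad r_*=a^2+(2-m_{j+1}-m_{j-1})/\lambda .$$

The variables $1/m_n$ have bounded conditional densities. It follows that they are tight, and that $|1-m_n|\ge c$ with probability at least $1/2$. When $r_n=a^2$, one step increases $1/(1-m)$ by 1. A fixed number of compliances close to $a^2$ on each side therefore brings $m_{j\pm1}$ as close to 1 as required. This has probability bounded below.

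For condition 4, suppose $V$ is tight and has bounded density given $A$ and $B$. Then

$$\mathbb P\big(|A|\ge x,\ |A+B/V|\le x^2\big)\le\mathbb P(|V|>x^{-1/2})+Cx^{1/2},$$

which tends to 0 with $x$. The sum of $\chi$ over either half-cell has the form $B/V$, with $V=1/m_{j\pm1}$. Apply the estimate once for each half, starting from $A=1$. Condition 4 thus fails with arbitrarily small probability.

Given regularity, $\mathbb P(|\eta|\le x)\asymp x$ for small $x$.

### 2. Mixing blocks

**Lemma 2.** *For a block of whole cells of length $\ell\asymp k^{-1+\delta}$, we have $\Xi\le k^{-5\delta}$ w.h.p., uniformly in $\Lambda$ and $\Lambda'$.*

*Proof.* W.h.p., the second and fourth fifths of the block each contain a regular cell with $|\eta|\le k^{1-2\delta}$. Let $i$ and $j$ be the centers of the first such cells, and let $\mathcal N=\{1,i,j,\ell\}$. Condition on $i$, $j$ and the compliances outside $\mathcal N$. Lemma 1 then applies with $\kappa_1,\kappa_\ell\asymp1$ and $\kappa_i,\kappa_j\asymp k^{1-2\delta}$. It remains to show that $\Gamma\lesssim k^{-2\delta}$ w.h.p.

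Let $G$ be the inverse of $\mathcal A$ on $[2,\ell-1]$. Use Eq. (A4) with $s$ close to 1. W.h.p., $\sum_{n,m}|G_{nm}|\le k^{-1+\delta/2}$, while $r_1$, $r_\ell$ and the absolute sums of the two extreme rows of $G$ are at most $k^{-\delta}$.

Normalize the maximum in Lemma 1 to 1, and put $N=\max_{0\le n\le\ell}(|Y_n|+|P_n|)$. Solving the first equation in (C1) gives

$$g\sum_{n=1}^{\ell}|F_n|\lesssim k^{\delta/2}(N+k^{-\delta}).$$

By the third equation, the oscillation of $P$ over the block obeys the same bound.

Now apply Eq. (C2) at $i$ and $j$. Since $Y$ varies by $O(kbN)$ in a cell, regularity gives

$$|Y_i|+|Y_j|\lesssim k^{-\delta}+kb^3N .$$

The mean of $P$ between $i$ and $j$ is $(Y_j-Y_i)/[k(j-i)]$, and $k(j-i)\asymp k^\delta$. Hence $\max|P|\lesssim k^{-2\delta}+o(N)$. Also $\max|Y|\le|Y_i|+k\ell\max|P|$. Thus $N\lesssim k^{-2\delta}$.

The row bounds give $|F_2|,|F_{\ell-1}|\lesssim k^{-\delta}$. The equations at sites 1 and $\ell$ give the same bound for $F_0$ and $F_{\ell+1}$. ∎

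### 3. Barriers

Call a regular cell a *barrier* if $|\eta|\le k^{1+12\delta}$.

**Lemma 3.** *The transfer matrix of a barrier has $s_2\gtrsim k^{-12\delta}$.*

*Proof.* Consider the two-dimensional space of homogeneous solutions with $F_{j-b-1}=P_{j-b-1}=0$. Normalize $|y_{j+b}|=1$, and let $N$ be the maximum of $|Y|$ on the cell.

Write $F=F_j\chi+F^\circ$. By condition 2, $\sum|F_n^\circ|\lesssim b^2(1+gN)$, and $|F_{j-b}^\circ|\lesssim b^2gN$. Summing the equation for $P$ and using condition 4 gives $g|F_j|\lesssim1+kb^2N$. It follows that $\max|P|\lesssim b^2(1+kb^2N)$. Since $|Y_{j+b}|\le1$, we get $N\lesssim1$ and $g|F_j|\lesssim1$, and $Y$ varies by $O(kb^3)$.

Equation (C2) now gives $|\sum\chi_nY_n|\lesssim|\eta|/k+k^9\lesssim k^{12\delta}$. By conditions 2 and 4, $N\lesssim k^{12\delta}+kb^5$. Moreover $|F_{j-b}|\lesssim k^9+b^2g$. Hence $|y_{j-b-1}|\lesssim k^{12\delta}$. ∎

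To finish, take $L=\lceil k^{-1-13\delta}\rceil$ and fix an integer $m$. Cells are barriers independently, with probability $\asymp k^{1+12\delta}$. W.h.p., the first $m$ barriers lie in $[1,L/2]$ and are more than $2\ell$ away from each other and from the origin.

Condition on the positions of the barriers. Place a mixing block at the origin and on both sides of each of these $m$ barriers. Each such block is conditioned only on containing no barrier, an event of probability $1-o(1)$, so Lemma 2 still applies.

The matrix $B_L$ is a product of $2m+1$ factors $BA$, in which $A$ is a mixing block. In $m$ of them $B$ is a barrier, and in the others $s_2(B)\ge1$. The incoming plane and the plane $\Lambda'$ of Eq. (A1) are conditionally independent of $A$. Therefore, w.h.p.,

$$X(B_L,\Lambda)\lesssim k^{-5\delta(2m+1)+12\delta m}=k^{(2m-5)\delta}.$$

Since $m$ is arbitrary, Eq. (A3) follows with $13\delta=\varepsilon$. This completes the proof of Proposition 1. ∎

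## Appendix D: Eigenmode projections

We prove Proposition 2. Let $\Pi_J$ be the spectral projection of $S$ on $J$.

**Low frequencies.** Let $x$ be a unit vector in the range of $\Pi=\Pi_{[0,q^4]}$. Put $\ell=\lceil1/q\rceil$ and $\mathcal R=\sum_{n=1}^\ell r_n$. Since $x\cdot Sx\le q^4$, Cauchy–Schwarz gives, for $0\le n\le\ell$,

$$|\phi_n-\phi_0|\le q^2\ell^{1/2},\qquad u_n=u_0-2an\phi_0+O(q^2\ell^{3/2}+q^2\mathcal R^{1/2}).$$

Average $u_n^2$ over these sites and use $\sum u_n^2\le1$. This yields $u_0^2+q^{-2}\phi_0^2\lesssim q+q^4\mathcal R$. Hence

$$\|\Pi\delta^u\|^2\lesssim q+\min(1,q^4\mathcal R),\qquad\|\Pi\delta^\phi\|^2\lesssim q^3+\min(1,q^6\mathcal R).$$

Since $\mathbb P(r>x)\lesssim1/x$, their averages are $O(q)$ and $O(q^3)$.

A displacement excitation has an extra factor of at most $q^4$ times its squared amplitude. Only the amplitude factor $1/(K_0+K_1)$ can be unbounded. By reflection we may restrict to $K_0\le K_1$. Its average over $K_0$ on that event is bounded, and $\mathcal R$ does not involve $K_0$. This proves the first claim.

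**Transverse excitations near $\lambda_c$.** Write $\sigma_n=\mathbf b_n\cdot x$. The stiffness $K_n$ enters $S$ as the rank-one term $K_n\mathbf b_n\mathbf b_n^T$. Spectral averaging [11] gives $\langle\|\Pi_J\mathbf b_n\|^2\rangle\le|J|/W$. Since $S\delta^u=K_0\mathbf b_0-K_1\mathbf b_1$,

$$\|\Pi_{J_k}\delta^u\|^2\lesssim K_0^2\|\Pi_{J_k}\mathbf b_0\|^2+K_1^2\|\Pi_{J_k}\mathbf b_1\|^2 .$$

The average is $O(k^2)$, even after division by $K_0+K_1$.

**Rotational excitations near $\lambda_c$.** By translation invariance, it suffices to bound the mean number of eigenvalues per site in $J_k$ on a long ring.

Cut the ring into boxes of length $\ell=\lfloor c_3/k\rfloor$. Let $w_n$ be the absolute row sums of $\mathcal A^{-1}$, at $\lambda=\lambda_c$, on the interior of a box. Impose the following linear constraints on a vector $x$ in the range of $\Pi_{J_k}$:

- $F=Z=\phi=0$ at the box ends.
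- $F_n=0$ wherever $w_n>\ell$.
- $\phi=0$ at points that cut each box into pieces with $\sum[1+\min(w_n,\ell)]\le3\ell$.

Choose the last points by closing a piece as soon as its sum exceeds $\ell$. By Eq. (A4), the mean number of constraints per box is $\lesssim1+\max_n\langle\min(w_n,\ell)\rangle\lesssim\ell^\varepsilon$.

Put $\rho=(S-\lambda_c)x$, so that $\|\rho\|\le k^2\|x\|$. Let $\rho_{\rm box}$ be its norm on a closed box. Since $\mu=0$, Eq. (1) gives $\max|Z|\lesssim\ell^{1/2}\rho_{\rm box}$. The first line of Eq. (2) and the constraints then give

$$|F_n|\lesssim\min(w_n,\ell)\,\ell^{1/2}\rho_{\rm box}.$$

Solving $\phi_n+\phi_{n-1}=Z_n+aF_n$ on each piece gives $|\phi_n|\lesssim\ell^{3/2}\rho_{\rm box}$. Equation (1) gives the same bound for $u_n$. Summing over all sites,

$$\|x\|^2\lesssim\ell^4\|\rho\|^2\le c_3^4\|x\|^2 .$$

For small $c_3$ this forces $x=0$. The number of eigenvalues in $J_k$ is therefore at most the number of constraints, whose mean per site is $O(k^{1-\varepsilon})$. ∎
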